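\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{teo}{Theorem}
\newtheorem{lemma}{Lemma}
\def\RR{\mathbb{R}}
\def\eps{\varepsilon}
\def\E{\mathcal{E}}
\def\T{\mathcal{T}}
\def\W{\mathcal{W}}
\title{\sc On the bottom of the spectrum of the $p(x)$-Laplacian:
the role of the critical points of the exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\sc Abstract.} We study the problem, left open by Fan, Zhang
and Zhao, of deciding for which exponents the Dirichlet eigenvalues of the
$p(x)$-Laplacian are bounded away from zero. This is the same as deciding when
the modular Poincar\'e inequality holds. We give necessary and sufficient
conditions for all real-analytic exponents in the plane and, in every
dimension, for generic $C^2$ exponents and for real-analytic exponents with
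large values. The known necessary condition is not sufficient, and the answer
can change when a constant is added to the exponent. For
$p=c+x_1^{24}-x_1^4x_2^2-x_2^4$ the inequality holds near the origin if and
only if $c\ge2$.}

\section{Introduction and preliminary results}

Let $\Omega\subset\RR^N$ ($N\ge2$) be a bounded domain, and let $p>1$ be a
continuous function on a connected open neighbourhood of $\overline\Omega$. We
consider the eigenvalue problem
\begin{equation}\label{1}
\left\{\begin{array}{ll}
-{\rm div}(|\nabla u|^{p(x)-2}\nabla u)=\lambda|u|^{p(x)-2}u&\mbox{in }\Omega,\\
u=0&\mbox{on }\partial\Omega,
\end{array}\right.
\end{equation}
and the infimum of its Rayleigh quotient,
\[
\lambda_*(p)=\inf_{u\in W_0^{1,p(x)}(\Omega)\setminus\{0\}}
\frac{\int_\Omega|\nabla u|^{p(x)}\,dx}{\int_\Omega|u|^{p(x)}\,dx}\,.
\]
The inequality $\lambda_*(p)>0$ is called the {\it modular Poincar\'e
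inequality}. Fan, Zhang and Zhao \cite{FZZ} showed that it holds exactly when
the eigenvalues of \eqref{1} are bounded away from zero. They also proved the
following facts.
\begin{itemize}
\item In dimension one, $\lambda_*(p)>0$ if and only if $p$ is monotone.
\item If $p$ is monotone along all lines with a fixed direction, then
$\lambda_*(p)>0$.
\item If, for some open $U\Subset\Omega$, a value of $p$ in $U$ is larger than
all its values on $\partial U$, or smaller than all of them, then
$\lambda_*(p)=0$.
\end{itemize}
Allegretto \cite{Al} obtained further sufficient conditions by means of
auxiliary vector fields. Mih\u ailescu, R\u adulescu and Stancu-Dumitru
\cite{MRS} treated exponents that are constant along a vector field with
positive divergence. Modular inequalities of a modified form, valid for all
bounded exponents, are studied in \cite{DFH}. To our knowledge, the gap between
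the necessary and the sufficient conditions has remained open for every
$N\ge2$.

Our starting point is an idea of Mih\u ailescu, R\u adulescu and Repov\v s
\cite{MRR}: the infimum of a non-homogeneous Rayleigh quotient is controlled by
its behaviour at the origin and at infinity. In \cite{MRR} an ordering of the
growth rates makes the quotient blow up at both ends. In \eqref{1} the two
sides have the same growth, and the geometry of $p$ has to take over this role.
A function of height $e^\tau$ sees the measure $e^{\tau p(x)}dx$. We shall find
that, as $\tau\to\pm\infty$, everything depends on how much of this measure
gathers at a critical point of $p$, and on the width of the channels through
which it can leave.

Weighted estimates of a related kind, with a constant exponent, occur in the
theory of systems of complex vector fields. Maire \cite{Ma} proved estimates in
the supremum norm for analytic potentials without local extrema. Journ\'e and
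Tr\'epreau \cite{JT} showed that their $L^2$ analogues can fail, and Derridj
and Helffer \cite{DH} studied quasihomogeneous potentials. Our polynomial
example is modelled on those of \cite{JT}. We also use Maz'ya's truncation
method \cite{Mz}, and a splitting of the plane along Puiseux roots of the type
found in \cite{PSS}.

We now describe the setting. The space $W_0^{1,p(x)}(\Omega)$ is the closure of
$C_0^\infty(\Omega)$ in the Sobolev space with variable exponent (see
\cite{DHHR}). Hence $\lambda_*(p)$ can be computed with smooth, or with
Lipschitz, functions of compact support. We write $p^-$ and $p^+$ for the
minimum and the maximum of $p$ on $\overline\Omega$. The notation $a\asymp b$
means that $a/b$ stays between two positive constants.

Next, assume that $p$ is real-analytic and not constant. We use Hironaka's
theorem in the following form (see \cite{At} and \cite[Theorem 2.3]{W}). Let
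$f=\pm(p-p(z))$. There are a neighbourhood $U$ of $z$, an $N$-dimensional
analytic manifold $M$ and a proper analytic map $\pi:M\to U$, which is a
diffeomorphism over $U\setminus\{f=0\}$, with this property: every point of
$\pi^{-1}(\{f=0\})$ is the origin of coordinates $\xi$ in which
\begin{equation}\label{res}
f\circ\pi=\pm\xi^a,\qquad|\det D\pi|=e(\xi)\,|\xi^b|.
\end{equation}
Here $a\ne0$ and $b$ are multi-indices, and $e$ is smooth and positive. A small
coordinate cube centred at a point of $\pi^{-1}(y)$ will be called a {\it cube
over $y$}. If $y\in U$ and $f(y)=0$, then by properness finitely many
arbitrarily small cubes over $y$ cover the preimage of a ball centred at $y$.

We need three consequences of \eqref{res}. First, $\xi^a$ has no critical
points where it does not vanish. So $p$ has finitely many critical values on
$\overline\Omega$.

Second, integration over a cube $Q$ gives, as $\eps\to0$,
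\[
\int_{Q\cap\{|\xi^a|<\eps\}}|\xi^b|\,d\xi\asymp\eps^\alpha|\log\eps|^j,
\qquad\alpha=\min_{a_i>0}\frac{b_i+1}{a_i},
\]
where $j+1$ is the number of indices attaining the minimum. We call the
right-hand side the {\it rate} at the centre of $Q$. For every $y$ and every
small fixed $r$ we obtain the classical estimate (see \cite{AGV})
\begin{equation}\label{vol}
\big|\{x\in B_r(y);\ |p(x)-p(y)|<\eps\}\big|\asymp
V_y(\eps):=\eps^{\alpha(y)}|\log\eps|^{j(y)},
\end{equation}
where $V_y$ is the largest of the rates at the points of $\pi^{-1}(y)$. Any two
such functions are comparable: either $V_z=O(V_y)$ or $V_y=o(V_z)$. For
$z\in\overline\Omega$ we set
\[
T(z)=\{y;\ p(y)=p(z),\ V_z=O(V_y)\},
\]
and we denote by $K(z)$ {\it the connected component of
$T(z)\cap\overline\Omega$ that contains $z$}.

Third, the rate at a point of $Q\cap\{\xi^a=0\}$ involves only the indices with
$\xi_i=0$. Thus the points of $Q$ with rate at least $V_z$ form a union of
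coordinate subspaces through the centre. It follows that $T(z)$ is closed and
locally connected. In particular, if $K(z)\subset\Omega$, then $K(z)$ is
compact and has a neighbourhood containing no other point of $T(z)$. Moreover,
\eqref{vol}, a finite covering and the layer cake formula give
\begin{equation}\label{small}
\int_Fe^{-|p(x)-p(z)|/\eps}\,dx=o(V_z(\eps))
\quad\mbox{for every compact $F$ disjoint from $T(z)$.}
\end{equation}

Finally, let $N=2$. A {\it sector at $y$} is a component $H$ of the set
$\{p\ne p(y)\}$ in a small disc centred at $y$. It is {\it positive} or {\it
negative} according to the sign of $p-p(y)$. We shall see in Section 5 that
there are rational numbers $\theta(H),k(H)\ge1$ such that, as $r\to0$,
\[
|H\cap B_r(y)|\asymp r^{1+\theta(H)},\qquad
\sup_{H\cap B_r(y)}|p-p(y)|\asymp r^{k(H)}.
\]

\section{The main results}

We begin with exponents whose critical points are not too degenerate.

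\begin{teo}\label{t1}
Let $p$ be of class $C^2$. If the Hessian of $p$ has a positive and a negative
eigenvalue at every critical point in $\overline\Omega$, then $\lambda_*(p)>0$.
Consequently, if $p$ is a Morse function without critical points on
$\partial\Omega$, then $\lambda_*(p)>0$ if and only if $p$ has no local
extremum in $\Omega$.
\end{teo}

When $\partial\Omega$ is Lipschitz, Sard's theorem shows that the last
statement covers an open and dense set of $C^2$ exponents. At degenerate
critical points the volumes \eqref{vol} come into play.

\begin{teo}\label{t2}
Let $p$ be real-analytic and not constant. Consider the condition
\begin{quote}
{\rm(C)} for every critical point $z\in\Omega$, either $K(z)$ meets
$\partial\Omega$, or it contains a point that is not a local maximum of $p$ and
a point that is not a local minimum of $p$.
\end{quote}
a) If $\lambda_*(p)>0$, then {\rm(C)} holds.

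\noindent b) There is a number $p_\star$, which does not change when a constant
is added to $p$, such that {\rm(C)} and $p^->p_\star$ imply $\lambda_*(p)>0$.
\end{teo}

Thus (C) holds if and only if $\lambda_*(p+c)>0$ for all large constants $c$.
In the plane we can decide the question without any restriction on the size of
$p$. Let us call a sector $H$ at a point of $K(z)$ an {\it outlet for $z$} if
\begin{equation}\label{outlet}
V_z\big(r^{k(H)}\big)=O\big(r^{1+\theta(H)-p(z)}\big)\quad\mbox{as }r\to0.
\end{equation}
Explicitly, this means that $p(z)\ge1+\theta(H)-\alpha(z)k(H)$, with strict
inequality when $j(z)>0$.

\begin{teo}\label{t3}
Let $\Omega\subset\RR^2$ be a bounded Lipschitz domain, and let $p$ be
real-analytic and not constant. Then $\lambda_*(p)>0$ if and only if, for every
critical point $z\in\Omega$, either $K(z)$ meets $\partial\Omega$, or $z$ has
both a positive outlet and a negative outlet.
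\end{teo}

For example, let $\Omega$ be a planar Lipschitz domain containing the origin,
let $k\ge9$ be an integer, and suppose that $p=c+x_1^k-x_1^4x_2^2-x_2^4>1$ on
$\overline\Omega$. The only critical point is the origin, and it is not an
extremum. Theorem \ref{t3} gives (see Remark 3)
\begin{equation}\label{example}
\lambda_*(p)>0\quad\Longleftrightarrow\quad c\ge\frac k8-1.
\end{equation}
So no condition on $\nabla p$ alone can be both necessary and sufficient.

Two cases are not fully decided here: non-analytic exponents with semidefinite
degenerate critical points, and, for $N\ge3$, analytic exponents which have
such points and satisfy (C) and $p^-\le p_\star$.

\section{Proof of Theorem \ref{t1}}

Let $\T$ be the set of Lipschitz functions $v$ with $0\le v\le1$ and compact
support in $\Omega$, extended by zero. Put $d\mu_\tau=e^{\tau p(x)}dx$. Testing
the Rayleigh quotient with $u=e^\tau v$, we get
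\begin{equation}\label{test}
\lambda_*(p)\,\mu_\tau(\{v=1\})\le\int|\nabla v|^{p(x)}d\mu_\tau,
\qquad v\in\T,\ \tau\in\RR.
\end{equation}
The following converse reduces the problem to very small and very large
heights.

\begin{lemma}\label{l1}
Assume that for every $\delta>0$ there are $C$ and $\tau_0$ such that
\begin{equation}\label{star}
\mu_\tau(\{v=1\})\le\delta\,\mu_\tau(\{v>0\})
+C\int\big(|\nabla v|+|\nabla v|^{p(x)}\big)\,d\mu_\tau
\end{equation}
for all $v\in\T$ and $|\tau|\ge\tau_0$. Then $\lambda_*(p)>0$.
\end{lemma}

\begin{proof}
Take $\delta=2^{-p^+-2}$. For $|\tau|\le\tau_0$ the measure $\mu_\tau$ is
comparable to Lebesgue measure on $\Omega$. So the Poincar\'e inequality in
$W_0^{1,1}(\Omega)$ gives \eqref{star} in this range too, with a larger $C$. We
have $C|\nabla v|\le\delta+C'|\nabla v|^{p(x)}$, and $\nabla v=0$ a.e.\ on
$\{v=0\}$. Hence, for all real $\tau$,
\[
\mu_\tau(\{v=1\})\le2\delta\,\mu_\tau(\{v>0\})+C''\int|\nabla v|^{p(x)}d\mu_\tau.
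\]
Let $u\in C_0^\infty(\Omega)$ and $n\in\mathbb Z$, and put
$a_n=\int_{\{|u|>2^n\}}2^{np(x)}dx$. Choosing $e^\tau=2^n$ and
$v=\min\{1,(2^{-n}|u|-1)^+\}$, we obtain
\[
2^{-p^+}a_{n+1}\le2^{-p^+-1}a_n
+C''\int_{\{2^n<|u|<2^{n+1}\}}|\nabla u|^{p(x)}dx.
\]
The sum $\sum_na_n$ lies between $2^{-p^+}\int|u|^{p(x)}dx$ and
$2\int|u|^{p(x)}dx$. Summation over $n$ completes the proof.
\end{proof}

Now let $p$ satisfy the first assumption of Theorem \ref{t1}, and put
$g=({\rm sign}\,\tau)\,p$. We can cover $\overline\Omega$ by finitely many
balls, on each of which either $\partial_eg\ge\kappa$ or
$\partial_e^2g\ge\kappa$, for a unit vector $e$ and a constant $\kappa>0$. In
the first case put $X=e$. In the second put $X=(\tanh s)\,e$, where
$s=|\tau|^{1/2}\partial_eg$. Then
\[
{\rm div}\,X+|\tau|\,X\cdot\nabla g\ge\kappa|\tau|\qquad\mbox{or}\qquad
{\rm div}\,X+|\tau|\,X\cdot\nabla g\ge
|\tau|^{1/2}\Big(\frac{\kappa}{\cosh^2s}+s\tanh s\Big),
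\]
respectively. The last bracket has a positive lower bound. A fixed partition of
unity therefore yields a $C^1$ field $X$ on $\overline\Omega$ with $|X|\le1$
and
\[
{\rm div}(e^{\tau p}X)\ge(\kappa'|\tau|^{1/2}-C)\,e^{\tau p}
\quad\mbox{for }|\tau|\ge1,
\]
where $\kappa'>0$. Multiplying by $v\in\T$ and integrating by parts, we find
\[
(\kappa'|\tau|^{1/2}-C)\int v\,d\mu_\tau\le\int|\nabla v|\,d\mu_\tau.
\]
Thus \eqref{star} holds, and $\lambda_*(p)>0$.

A nondegenerate critical point either has an indefinite Hessian or is a strict
local extremum. A strict local extremum in $\Omega$ forces $\lambda_*(p)=0$, by
the result of \cite{FZZ} quoted above. This proves Theorem \ref{t1}.
\hfill$\Box$

\medskip
\noindent{\bf Remark 1.} Adding a constant $c>0$ to $p$ multiplies $\mu_\tau$
by a constant, and $|\nabla v|^{p}\le|\nabla v|+|\nabla v|^{p+c}$. So
\eqref{test} and Lemma \ref{l1} show, for every continuous exponent, that
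$\lambda_*(p)>0$ implies $\lambda_*(p+c)>0$.

\section{Proof of Theorem \ref{t2}}

From now on $p$ is analytic and not constant. We write $\tau=\pm1/\eps$ with
$\eps>0$ small. Given the sign and a level $c$, we put
\[
f=\pm(p-c),\qquad w=e^{f/\eps},\qquad S_A=\{|f|<A\eps\},\qquad
\E(v)=\int\big(|\nabla v|+|\nabla v|^{p(x)}\big)\,w\,dx.
\]
Thus $d\mu_\tau=e^{\tau c}w\,dx$. Note that
\begin{equation}\label{energy}
\int_{\{f>-A\eps\}}|\nabla v|^q\,dx\le e^A\,\E(v)
\quad\mbox{for }1\le q\le p^-.
\end{equation}
Constants and terms $o(1)$ never depend on $v$, and constants do not depend on
$\eps$.

We first show that only thin bands around the critical levels matter. Let
$D(x)$ be the minimum of $1$ and the distance from $p(x)$ to the set of
critical values of $p$ on $\overline\Omega$.

\begin{lemma}\label{l2}
For all $v\in\T$ we have
$\displaystyle|\tau|\int D\,v\,d\mu_\tau\le C\int(v+|\nabla v|)\,d\mu_\tau$.
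\end{lemma}

\begin{proof}
By a partition of unity we may assume that $v$ is supported in a small ball
around a point $z\in\overline\Omega$. If $\nabla p(z)\ne0$, it suffices to
integrate by parts in the direction of $\nabla p(z)$.

Otherwise take $c=p(z)$, so that $D\le|f|$. Lift the integral to $M$, and use a
partition of unity $(\chi_Q)$ subordinate to finitely many cubes over $z$.
Consider one cube $Q$, in which, say, $a_1\ge1$. Writing $f$ and $w$ also for
their lifts, and $s=f/\eps$, we get from \eqref{res}
\[
\frac{\partial}{\partial\xi_1}\big(\xi_1|\xi^b|\,w\tanh s\big)
=|\xi^b|\,w\Big((b_1+1)\tanh s+\frac{a_1s}{\cosh^2s}+a_1s\tanh s\Big)
\ge|\xi^b|\,w\,(|s|-C).
\]
Multiply by $G=\chi_Q\,e\,(v\circ\pi)$ and integrate by parts. This gives
\[
\int_Q|s|\,G\,w\,|\xi^b|\,d\xi\le C\int_Q(G+|\nabla G|)\,w\,|\xi^b|\,d\xi
\le C\int(v+|\nabla v|)\,w\,dx.
\]
It remains to sum over the cubes.
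\end{proof}

The next lemma will give the sufficiency in both Theorem \ref{t2} and Theorem
\ref{t3}.

\begin{lemma}\label{l3}
Let $1\le q\le p^-$. Assume that for each sign, each critical value $c$ and
each $z\in\Sigma:=\overline\Omega\cap\{p=c\}$ there are a ball $B_z$ centred at
$z$ and numbers $\ell_z(v)$, which may depend on $\eps$, with the following
properties for $v\in\T$ and small $\eps$.
\begin{itemize}
\item[{\rm(P)}] For every $A\ge1$,
$\displaystyle\int_{B_z\cap S_A}|v-\ell_z(v)|^q\,dx\le C_A\,\E(v)$.
\item[{\rm(O)}] There is a point $y\in K(z)$, independent of $v$ and $\eps$,
such that $\ell_y(v)\ge\frac14$ implies
$V_z(\eps)\le C\,\E(v)+o(1)\int v\,w\,dx$.
\end{itemize}
Then $\lambda_*(p)>0$.
\end{lemma}

\begin{proof}
We check \eqref{star}. By Lemma \ref{l2}, we can fix $A\ge1$ so large that
\[
\mu_\tau(\{v=1\}\cap\{D\ge A\eps\})\le\frac\delta2\,\mu_\tau(\{v>0\})
+C\int|\nabla v|\,d\mu_\tau.
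\]
The set $\{D<A\eps\}$ is the union of the bands $S_A$ of the critical values,
and $w\le e^A$ on such a band. Shrink the balls $B_z$ so that \eqref{vol}
applies to them. Finitely many of them cover $\Sigma$, and hence cover
$S_A\cap\overline\Omega$ for small $\eps$. It is therefore enough to prove, for
each $z\in\Sigma$, that
\begin{equation}\label{goal}
|\{v=1\}\cap B_z\cap S_A|\le C\,\E(v)+o(1)\int v\,w\,dx.
\end{equation}

If $\ell_z(v)\le\frac12$, this follows from (P). In any case the left-hand side
is at most $CV_z(\eps)$. So \eqref{goal} follows from (O) if
$\ell_y(v)\ge\frac14$.

There remains the case $\ell_z(v)>\frac12$, $\ell_y(v)<\frac14$. Since $K(z)$
is connected, there is a fixed chain $z=z_0,z_1,\dots,z_n=y$ in $K(z)$ such
that each set $B_{z_i}\cap B_{z_{i+1}}$ meets $K(z)$. By \eqref{vol} and the
definition of $K(z)$,
\[
V_z(\eps)\le C\,|B_{z_i}\cap B_{z_{i+1}}\cap S_1|.
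\]
For some $i$ we have $|\ell_{z_i}(v)-\ell_{z_{i+1}}(v)|\ge1/(4n)$. Applying (P)
at $z_i$ and at $z_{i+1}$, we get $V_z(\eps)\le C\,\E(v)$, and \eqref{goal}
follows again.
\end{proof}

We can now prove the two parts of Theorem \ref{t2}.

\smallskip
a) Suppose that (C) fails at $z$, and let $c=p(z)$. Then $K=K(z)\subset\Omega$,
and for one choice of the sign we have $f\le0$ near $K$. Take a smooth
$\chi\in\T$, equal to $1$ near $K$, whose support lies in $\{f\le0\}$ and meets
$T(z)$ only in $K$. By \eqref{vol} and \eqref{small},
\[
V_z(\eps)\le C\int_{\{\chi=1\}}w\,dx,\qquad
\int|\nabla\chi|^{p(x)}w\,dx=o(V_z(\eps)).
\]
Relation \eqref{test} gives $\lambda_*(p)=0$.

\smallskip
b) The critical levels in $\overline\Omega$ are covered by finitely many
compact sets, each contained in the base $U$ of a resolution. The number
$|b|=b_1+\dots+b_N$ is the order of vanishing of $\det D\pi$ at the centre of a
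cube, so it is bounded over these sets. Let $p_\star$ be the largest value of
$N+|b|$. Clearly it does not change when a constant is added to $p$.

Assume (C) and $q:=p^->p_\star$. We apply Lemma \ref{l3} with $\ell_z(v)=v(z)$.
Let $Q$ be a cube over $z$, let $G=v\circ\pi$, and let $Z\subset Q$ satisfy
$rZ\subset Z$ for $0<r<1$. For a.e.\ $\xi$ we have
$G(\xi)-v(z)=\int_0^1\xi\cdot\nabla G(r\xi)\,dr$. Minkowski's inequality in
$L^q(Z,|\xi^b|d\xi)$ gives
\[
\|G-v(z)\|\le C\int_0^1r^{-(N+|b|)/q}\,dr\;\|\nabla G\|,
\]
and the integral converges. Hence
\begin{equation}\label{cone}
\int_Z|G-v(z)|^q\,|\xi^b|\,d\xi\le C\int_{\pi(Z)}|\nabla v|^q\,dx,
\end{equation}
with $C$ independent of $Z$. Take $Z=Q\cap\{|\xi^a|<A\eps\}$, sum over finitely
many cubes and use \eqref{energy}. This proves (P).

We turn to (O). If $K(z)$ contains a point $y\in\partial\Omega$, then
$\ell_y(v)=0$ and there is nothing to prove. Otherwise $K(z)$ contains a point
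$y$ that is not a local maximum of $f$. This follows from (C) if $z$ is
critical, and we take $y=z$ if it is not. By \eqref{res}, some cube over $y$
has an open orthant $Z$ on which $f\circ\pi>0$. Apply \eqref{cone} at $y$, and
restrict its left-hand side to a fixed closed cube inside $Z$. There
$f\circ\pi\ge\kappa>0$, so
\[
v(y)^q\le C\,\E(v)+Ce^{-\kappa/\eps}\int v\,w\,dx.
\]
Since $V_z(\eps)\le1$, property (O) follows. This proves Theorem \ref{t2}.
\hfill$\Box$

\medskip
\noindent{\bf Remark 2.} Let $0\in\Omega\subset\RR^2$ and $p=c-x_1^2x_2^2$.
This exponent satisfies the necessary condition of \cite{FZZ}. However,
$V_0=\eps^{1/2}|\log\eps|$, while $V_y=\eps^{1/2}$ at the other points of the
axes. So $K(0)=\{0\}$, condition (C) fails, and $\lambda_*(p)=0$ for every $c$.

\section{Proof of Theorem \ref{t3}}

We keep the notation of Section 4, and first describe $f$ near one of its zeros
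$y$. Place the origin at $y$. Let $m$ be the order of vanishing of $f$, and let
$f_m$ be its leading homogeneous part. Choose orthonormal coordinates $(s,t)$
with $f_m(0,1)\ne0$. By the theorems of Weierstrass and Puiseux,
\begin{equation}\label{puiseux}
f(s,t)=e(s,t)\prod_{i=1}^m(t-\gamma_i(s))
\end{equation}
for $0<s\le s_0$ and small $t$. Here $e$ is analytic and does not vanish. The
$\gamma_i$ are convergent series in a fractional power of $s$, with complex
coefficients, and $\gamma_i(s)=O(s)$. In particular they are Lipschitz
functions. The half-plane $s<0$ is treated in the same way after a reflection.
We decrease $s_0$ whenever necessary.

Let $\gamma$ be a real root in \eqref{puiseux}. Write
$\gamma-\gamma_i\sim c_is^{\theta_i}$ with $c_i\ne0$ and $\theta_i\ge1$, and
put $\theta_i=\infty$ if $\gamma_i=\gamma$. For $\vartheta\ge1$ let
$k(\vartheta)=\sum_i\min\{\vartheta,\theta_i\}$. Then, locally uniformly in
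$\eta$,
\begin{equation}\label{P}
\lim_{s\to0}\frac{f(s,\gamma(s)+\eta s^\vartheta)}{s^{k(\vartheta)}}
=P_\vartheta(\eta):=e(0,0)\prod_{\theta_i<\vartheta}c_i
\prod_{\theta_i=\vartheta}(\eta+c_i)\prod_{\theta_i>\vartheta}\eta.
\end{equation}
The limit is a nonzero real polynomial.

There are two kinds of sectors. A {\it wide} sector contains an open cone with
vertex $y$, and has $\theta(H)=1$, $k(H)=m$. A {\it thin} sector lies between
consecutive real roots $\gamma<\tilde\gamma$ with
$\tilde\gamma-\gamma\asymp s^\theta$ and $\theta>1$. By \eqref{P}, it has
$\theta(H)=\theta$ and $k(H)=k(\theta)$.

Let $H$ be a sector on which $f>0$, with exponents $\theta$ and $k$. After a
reflection, there are $\kappa\in(0,1)$ and a Lipschitz function $\omega$ with
$\omega(0)=0$ such that, for $0<s\le r\le s_0$,
\begin{align}
f(s,t)&\ge\kappa s^k&&\mbox{if }|t-\omega(s)|\le\kappa s^\theta,\label{up}\\
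|f(s,t)|&\le Cr^k&&\mbox{if }|t-\omega(s)|\le r^\theta.\label{flat}
\end{align}
Indeed, for a wide sector we take a ray on which $f_m>0$. For a thin one we
take $\omega=\gamma+\eta_0s^\theta$ with $P_\theta(\eta_0)>0$, and use
\eqref{P} and \eqref{puiseux}.

Put $\rho=\eps^{1/m}$, and let $\ell_y(v)$ be the mean value of $v$ on
$B_\rho(y)$.

\begin{lemma}\label{l4}
Let $\omega$ be a real Lipschitz function with $\omega(0)=0$, and let $C_0>0$.
For a.e.\ $\eta$ with $|\eta|\le C_0\rho$, and for $\rho\le L\le s_0$,
$0\le s\le L$, we have
\[
|v(s,\omega(s)+\eta)-\ell_y(v)|\le\frac C\rho\,\E(v)
+C\int_0^L|\nabla v|(r,\omega(r)+\eta)\,dr.
\]
\end{lemma}

\begin{proof}
Put $\tilde v(s,\eta)=v(s,\omega(s)+\eta)$. This change of variables is
bi-Lipschitz and preserves area. It maps $R=(0,\rho)\times(-C_0\rho,C_0\rho)$
into a disc $B_{C\rho}(y)$, on which $|f|\le C'\eps$. By the Poincar\'e
inequality on this disc and \eqref{energy},
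\[
\int_0^\rho|\tilde v(s,\eta)-\ell_y(v)|\,ds
\le\frac C\rho\int_R|\tilde v-\ell_y(v)|+\int_R|\partial_\eta\tilde v|
\le C\,\E(v).
\]
So $|\tilde v(s,\eta)-\ell_y(v)|\le C\E(v)/\rho$ for some $s\in(0,\rho)$. It
remains to integrate $\partial_s\tilde v$ from this point.
\end{proof}

\begin{lemma}\label{l5}
Property {\rm(P)} holds at $y$ with $q=1$. Moreover, $V_y(\eps)\le C\rho$.
\end{lemma}

\begin{proof}
Let $\beta_l={\rm Re}\,\gamma_l$ and
\[
F_l(s,\eta)=\prod_{i=1}^m\big(|\eta|+|\beta_l(s)-\gamma_i(s)|\big).
\]
For small $s_0$, this function is nondecreasing in $s$. It also satisfies
$F_l\ge|\eta|^m$ and $|f(s,\beta_l(s)+\eta)|\le CF_l(s,\eta)$.

Conversely, given $(s,t)$, choose $l$ minimizing $|t-\beta_l(s)|$ and put
$\eta=t-\beta_l(s)$. Then $|\eta|\le|t-\gamma_i(s)|$ and
$|\beta_l(s)-\gamma_i(s)|\le2|t-\gamma_i(s)|$ for all $i$. Thus
$F_l(s,\eta)\le C|f(s,t)|$. So, near $y$, the part of $S_A$ with $s>0$ is
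covered by the $m$ sets
\[
Y_l=\{(s,\beta_l(s)+\eta);\ 0<s<s_0,\ F_l(s,\eta)<CA\eps\}.
\]
On $Y_l$ we have $|\eta|\le C_A\rho$, so $|Y_l|\le C_A\rho$. This gives the
bound for $V_y$.

For fixed $\eta$, the values of $s$ that occur in $Y_l$ form an interval
$(0,L(\eta))$. Apply Lemma \ref{l4} with $\omega=\beta_l$ and
$L=\max\{L(\eta),\rho\}$. On the corresponding curves $|f|\le C_A\eps$.
Integrating over $Y_l$ and using \eqref{energy}, we obtain
$\int_{Y_l}|v-\ell_y(v)|\le C_A\E(v)$.
\end{proof}

If $y\in K(z)$, then Lemma \ref{l5} gives
\begin{equation}\label{Vrho}
V_z(\eps)\le CV_y(\eps)\le C\rho.
\end{equation}
Since $p(z)>1$, it follows that $V_z(r^m)\le Cr\le Cr^{2-p(z)}$. Thus {\it
every wide sector at a point of $K(z)$ is an outlet for $z$}. In particular, a
regular point has outlets of both signs.

\begin{lemma}\label{l6}
Let $y\in K(z)$. Assume that $y\in\partial\Omega$, or that some sector at $y$
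on which $f>0$ is an outlet for $z$. Then {\rm(O)} holds with this point $y$.
\end{lemma}

\begin{proof}
Let $\ell_y(v)\ge\frac14$. If $y\in\partial\Omega$, then $v$ vanishes on a
fixed proportion of $B_\rho(y)$, because $\Omega$ is Lipschitz. The Poincar\'e
inequality gives $\ell_y(v)\le C\E(v)/\rho$, and \eqref{Vrho} yields
$V_z(\eps)\le C\E(v)$.

In the other case, let $\theta$, $k$, $\omega$ be as in \eqref{up} and
\eqref{flat}. Put
\[
s_\eps=\eps^{1/k},\qquad h=\kappa s_\eps^\theta,\qquad
\Pi=\{0<s<s_0,\ |t-\omega(s)|<h\}.
\]
Since $k\le m\theta$, we have $h\le\rho$. On $\Pi$,
\begin{equation}\label{strip}
|f|\le C\eps\ \mbox{ for }s\le s_\eps,\qquad
f\ge\kappa s^k\ \mbox{ for }s\ge s_\eps.
\end{equation}
Apply Lemma \ref{l4} with $L=s_0$, and average over $|\eta|<h$ and
$s_0/2<s<s_0$. For some $\kappa'>0$ we get
\[
\frac14\le\frac C\rho\,\E(v)+\frac Ch\,e^{-\kappa'/\eps}\int v\,w\,dx
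+\frac Ch\int_\Pi|\nabla v|\,dx.
\]
One of the three terms is at least $1/12$. If it is the first or the second,
(O) follows from \eqref{Vrho} or from $V_z(\eps)\le1$.

Suppose that it is the third, and put $J=s_\eps^{1+\theta-c}$. Young's
inequality gives, for every $\nu\in(0,1)$,
\begin{equation}\label{young}
J\le C\int_\Pi\frac Jh\,|\nabla v|\,dx
\le\nu\,\frac Jh\int_\Pi\Big(\frac J{hw}\Big)^{\frac1{p(x)-1}}dx+C_\nu\,\E(v).
\end{equation}
Now $J/h=s_\eps^{1-c}/\kappa$ and $|p-c|=|f|$. Hence
\[
\Big(\frac J{hw}\Big)^{\frac1{p(x)-1}}\le\frac C{s_\eps}
\exp\Big(C|f|\,|\log\eps|-\frac f{\eps(p(x)-1)}\Big)
\le\frac C{s_\eps}\,e^{-\kappa''(s/s_\eps)^k}\quad\mbox{on }\Pi
\]
with $\kappa''>0$, by \eqref{strip}. The last integral in \eqref{young} is
therefore at most $Ch$. Choosing $\nu$ small, we find $J\le C\E(v)$. Finally,
condition \eqref{outlet} with $r=s_\eps$ says that $V_z(\eps)\le CJ$.
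\end{proof}

Lemmas \ref{l3}, \ref{l5} and \ref{l6} show that the condition in Theorem
\ref{t3} is sufficient.

\medskip
Next, we prove that it is necessary. Suppose that it fails at $z$, and let
$c=p(z)$. Then $K=K(z)\subset\Omega$ and, for one choice of the sign, no sector
at a point of $K$ on which $f>0$ is an outlet for $z$. All these sectors are
therefore thin. Their number is finite. Indeed, in a punctured neighbourhood of
any point the zero set of $f$ consists of disjoint smooth arcs, and the sectors
at points of such arcs are wide. We shall construct one cutoff function for
each of them.

Fix such a sector $H$, at a point $y\in K$, and let $\gamma$ be its lower
boundary. The polynomial $P_{\theta(H)}$ takes positive values. By \eqref{P},
for $\vartheta'$ slightly larger than $\vartheta$ the polynomial
$P_{\vartheta'}$ is the lowest term of $P_\vartheta$. For $\vartheta'$ slightly
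smaller, it is the leading term. The first fact shows that there is a least
$\theta\ge1$ for which $P_\theta$ takes a positive value. We have $\theta>1$,
since otherwise $f_m$ would be positive somewhere and $f>0$ on a wide sector at
$y$. By the second fact and the minimality of $\theta$, the degree $d\ge1$ of
$P_\theta$ is even and its leading coefficient is negative.

Put $k=k(\theta)$, so that $k\ge d\theta$, and let
$\eta=(t-\gamma(s))/s^\theta$. Choose $\sigma>0$ so small that
$\theta-\sigma>1$ and no $\theta_i$ lies in $[\theta-\sigma,\theta)$. In the
window
\[
\W=\{0<s<s_0,\ |\eta|\le s^{-\sigma}\}
\]
formula \eqref{puiseux} becomes
\begin{equation}\label{window}
f=s^k\,e_1(s,t)\prod_{\theta_i\ge\theta}(\eta-\eta_i(s)).
\end{equation}
Here the $\eta_i$ are bounded, and $e_1$ tends uniformly to the leading
coefficient of $P_\theta$ as $s\to0$. Consequently, for some $\kappa>0$,
\begin{equation}\label{valley}
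f\le s^k(C-\kappa|\eta|^d)\quad\mbox{in }\W.
\end{equation}
In particular $f<0$ in $\W\cap\{|\eta|\ge C_1\}$ for some $C_1$, and $H$ is
contained in $\{|\eta|<C_1\}$. We take $s_0$ so small that
$2C_1\le s_0^{-\sigma}$.

A point where $P_\theta>0$ determines a sector $H^*\subset\{|\eta|<C_1\}$ on
which $f>0$, and $H^*$ has the exponents $\theta$ and $k$. It is not an outlet.
Both sides of \eqref{outlet} are products of powers and logarithms, so, with
$s_\eps=\eps^{1/k}$,
\begin{equation}\label{neck}
s_\eps^\theta\le s_\eps^{1+\theta-c}=o(V_z(\eps)).
\end{equation}
By \eqref{window}, at every point of $\W\cap S_1$ some factor $|\eta-\eta_i|$
is at most $C(\eps s^{-k})^{1/d}$. The vertical sections of $\W\cap S_1$ thus
have length at most $Cs^\theta(\eps s^{-k})^{1/d}$. This is nonincreasing in
$s$, because $k\ge d\theta$. Hence
\begin{equation}\label{lost}
|\W\cap S_1\cap\{s\ge s_\eps\}|\le Cs_\eps^\theta=o(V_z(\eps)).
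\end{equation}
The zeros of $f$ in $\W$ are interior points of $\W$. So \eqref{lost} also
shows that $\W\cap K=\emptyset$.

Let $\phi$ be a Lipschitz function with $0\le\phi\le1$, equal to $1$ on
$[-1,1]$ and to $0$ outside $(-2,2)$. Define
\[
\zeta_H=\big(1-\phi(s/s_\eps)\big)\,\phi(2\eta s^\sigma)
\quad\mbox{in }\W\cap\{s<s_0/2\},
\]
and $\zeta_H=0$ elsewhere. This function is locally Lipschitz outside the
segment $I_H=\W\cap\{s=s_0/2\}$. It equals $1$ on
$H\cap\{2s_\eps\le s<s_0/2\}$. We claim that
\begin{equation}\label{cost}
\int|\nabla\zeta_H|^{p(x)}w\,dx=o(V_z(\eps)).
\end{equation}

The derivative of the first factor is at most $C/s_\eps$ and is supported in
$\{s_\eps\le s\le2s_\eps\}$. There \eqref{valley} gives, with $\kappa'>0$,
\[
s_\eps^{-p(x)}\,w\le s_\eps^{-c}\exp\big(|f|\,|\log s_\eps|+f/\eps\big)
\le Cs_\eps^{-c}\,e^{-\kappa'|\eta|^d}.
\]
Its contribution is at most $Cs_\eps^{1+\theta-c}$, which is $o(V_z(\eps))$ by
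\eqref{neck}. The gradient of the second factor matters only where
$s\ge s_\eps$ and $|\eta|\ge s^{-\sigma}/2$. There it is at most
$Cs_\eps^{-\theta}$, while \eqref{valley} gives
$f/\eps\le-\kappa''s_\eps^{-\sigma d}$ with $\kappa''>0$. This contribution is
smaller than any power of $\eps$. So \eqref{cost} holds.

Finally, choose a smooth $\chi\in\T$, independent of $\eps$ and equal to $1$
near $K$. We take its support so close to $K$ that it misses all the segments
$I_H$, that it meets $T(z)$ only in $K$, and that each of its points with $f>0$
lies in one of the sets $H\cap\{s<s_0/2\}$. Then
\[
v=\chi\prod_H(1-\zeta_H)
\]
belongs to $\T$. For small $\eps$, the product vanishes at all points of
${\rm supp}\,\nabla\chi$ where $f>0$. Therefore \eqref{small} and \eqref{cost}
give
\[
\int|\nabla v|^{p(x)}w\,dx=o(V_z(\eps)).
\]
On the other hand, \eqref{vol} and \eqref{lost} show that
$V_z(\eps)\le C\int_{\{v=1\}}w\,dx$. By \eqref{test} we conclude that
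$\lambda_*(p)=0$. This proves Theorem \ref{t3}. \hfill$\Box$

\medskip
\noindent{\bf Remark 3.} We verify \eqref{example}. Let
$f=x_1^k-x_1^4x_2^2-x_2^4$. The vertical sections of $\{|f|<\eps\}$ have length
at most $C\eps^{1/4}$ for $|x_1|\le\eps^{1/8}$, and at most
$C\eps^{1/2}x_1^{-2}$ otherwise. This set also contains a rectangle with sides
comparable to $\eps^{1/8}$ and $\eps^{1/4}$. Hence $V_0=\eps^{3/8}$. All other
points are regular, so $K(0)=\{0\}$. There is a wide negative sector. Every
positive sector has $\theta(H)=k/2-2$ and $k(H)=k$. It is an outlet exactly
when $c\ge1+(k/2-2)-3k/8=k/8-1$.

\medskip
\noindent{\bf Remark 4.} In no dimension can $p_\star$ be bounded in terms of
$N$ alone. Let $0\in\Omega$, $x=(x_1,x')$, $k\ge9$ and
$p=c+x_1^k-x_1^4|x'|^2-|x'|^4$. Condition (C) holds. In \eqref{test} take
$\tau=1/\eps$ and $v=\phi(x_1/r)\,\phi(|x'|/r_0)$, where $r=\eps^{1/k}$ and
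$r_0$ is small and fixed. As in the proof of \eqref{cost},
\[
\int|\nabla v|^{p(x)}w\,dx\le Cr^{1-c}(\eps r^{-4})^{(N-1)/2}.
\]
The set $\{v=1\}$ contains $\{|x_1|\le\eps^{1/8},\ |x'|\le\eps^{1/4}\}$, on
which $w\ge e^{-3}$. Letting $\eps\to0$, we find that $\lambda_*(p)=0$ whenever
$c<(2N-3)(k/8-1)$.

\end{document}
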